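\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M^{m\times d}}
\newcommand{\GG}{\mathbb G}
\newcommand{\M}{\mathrm m}
\newcommand{\HW}{\mathcal HW}
\newcommand{\hHW}{\widehat{\mathcal HW}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short proof of homogenization with quasiconvex growth]
{A short proof of the homogenization theorem for unbounded integrals with quasiconvex growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization, $\Gamma$-convergence, quasiconvex growth, unbounded integrals, ru-usc}

\begin{document}

\begin{abstract}
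We give a short proof of the homogenization theorem of Anza Hafsa, Mandallena and Zorgati for periodic nonconvex integrals with quasiconvex growth. Both $\Gamma$-convergence inequalities come from one comparison estimate for Dirichlet problems on cubes.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $m,d\ge1$, an exponent $p\in\,]d,\infty[$ and a nonempty bounded open set $\Omega\subset\RR^d$. We are interested in the limit, as $\eps\to0$, of the functionals
\[
I_\eps(u):=\int_\Omega W\Big(\frac x\eps,\nabla u(x)\Big)dx,
\qquad u\in W^{1,p}(\Omega;\RR^m),
\]
where $W:\RR^d\times\MM\to[0,\infty]$ is a Borel function such that $W(x+z,\xi)=W(x,\xi)$ for all $z\in\ZZ^d$.

For integrands with $p$-polynomial growth the $\Gamma$-limit was found by Braides~\cite{B} and M\"uller~\cite{M}. Anza Hafsa and Mandallena~\cite{AM11} treated integrands comparable to a convex function $G(\xi)$ which may be infinite. With Zorgati~\cite{AMZ}, they then allowed $G$ to be quasiconvex with convex effective domain, a case in which mollification no longer controls the energy. Later work includes general integral representation results~\cite{AMrep}, metric measure spaces~\cite{AM24}, and random integrands with convex growth depending on $x$~\cite{DG,APS}.

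In~\cite{AMZ} the lower bound is proved by the blow-up method of~\cite{FM}, which extracts a weak$^*$ limit of the energy measures, decomposes it and differentiates it. The upper bound follows~\cite{AM12} in adapting the global method of~\cite{BFM}. A Carath\'eodory type envelope of local Dirichlet problems is constructed, is identified as a Radon measure, and is shown to have the same derivative as the original set function. Each bound has its own cut-off computation, and both call on the Akcoglu--Krengel subadditive theorem. The conclusion also uses the continuity of quasiconvex functions inside their domain.

Here we prove the same theorem with no limit measure, no envelope, no subadditive theorem and no regularity theory for quasiconvex functions. We make a single cut-off, which compares the Dirichlet problems of two uniformly close functions on a cube, up to an error supported in a thin frame along the boundary (Lemma~\ref{L:comp}). For the lower bound we integrate this estimate over all positions of the cube. By Tonelli's theorem the frames then carry only a small fraction of the energy, wherever the energy concentrates. For the upper bound we exchange the roles of the two functions and patch together finitely many cubes. Apart from elementary integration theory and functional analysis, we use only the textbook facts listed in the Appendix.

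Several ingredients are borrowed. The cut-off with a dilation factor $t<1$ and the use of radial uniform upper semicontinuity come from~\cite{AM11,AMZ}. Lemmas~\ref{L:G} and~\ref{L:aff} and Proposition~\ref{P:HW}\,(i),(ii) are variants of facts used there, and are proved again below. The role of a.e.\ differentiability and uniform convergence was brought out by Sychev~\cite{S}. Covering by cubes on which a Dirichlet problem is well controlled is the idea behind~\cite{BFM}. Lower bounds by averaging over translations appear, for other energies, in the work of Sandier and Serfaty~\cite{SS}. Our contribution is the reduction of the theorem to Lemma~\ref{L:comp} by the two direct arguments above.

\subsection*{Outline of the paper}
Sect.~\ref{S:main} states the theorem and two propositions which imply it. Sect.~\ref{S:prel} contains three elementary lemmas. The propositions are proved in Sects.~\ref{S:HW}, \ref{S:low} and~\ref{S:up}, and the theorem in Sect.~\ref{S:thm}.

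\section{Main result}\label{S:main}

Put $Y:=\,]0,1[^d$ and give $\MM$ the Euclidean norm. Let $G:\MM\to[0,\infty]$ be a Borel function and $\GG:=\{G<\infty\}$. The assumptions on $G$ are:
\begin{enumerate}[label={\rm(C$_{\arabic*}$)}]
\item\label{C1} $0$ is an interior point of $\GG$;
\item\label{C2} for some $C>0$, all $\xi,\zeta\in\MM$ and all $\lambda\in\,]0,1[$,
\[
G(\lambda\xi+(1-\lambda)\zeta)\le C(1+G(\xi)+G(\zeta));
\]
\item\label{C3} $G(\xi)\le\int_YG(\xi+\nabla\varphi)dx$ for all $\xi\in\MM$ and $\varphi\in W^{1,p}_0(Y;\RR^m)$.
\end{enumerate}
By~\ref{C2} the set $\GG$ is convex. The assumptions on $W$ are:
\begin{enumerate}[label={\rm(H$_{\arabic*}$)}]
\item\label{H1} $\alpha G(\xi)\le W(x,\xi)\le\beta(1+G(\xi))$ for some $\alpha,\beta>0$ and all $(x,\xi)$;
\item\label{H2} $c|\xi|^p\le W(x,\xi)$ for some $c>0$ and all $(x,\xi)$;
\item\label{H3} $W$ is \emph{periodically ru-usc}: for some $1$-periodic $a\in L^1_{\rm loc}(\RR^d;]0,\infty[)$,
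\[
\limsup_{t\to1^-}\Delta(t)\le0,\quad\text{where}\quad
\Delta(t):=\sup_{x\in\RR^d}\sup_{\xi\in\GG}\frac{W(x,t\xi)-W(x,\xi)}{a(x)+W(x,\xi)}.
\]
\end{enumerate}
These six conditions are in force throughout. Set $\langle a\rangle:=\int_Ya\,dx$ and $\omega(t):=\sup_{t\le\tau<1}\max\{\Delta(\tau),0\}$. The function $\omega$ is nonincreasing, is finite on some interval $[t_0,1[$ with $t_0>0$, and tends to $0$ as $t\to1^-$. Moreover,
\begin{equation}\label{E:ru}
W(x,t\xi)\le(1+\omega(t))W(x,\xi)+\omega(t)a(x)
\quad\text{for all }(x,\xi)\text{ and }t\in[t_0,1[.
\end{equation}

For integers $k\ge1$ and $\xi\in\MM$, let
\[
\mathcal H_kW(\xi):=\inf\Big\{\fint_{kY}W(x,\xi+\nabla\varphi)dx:\varphi\in W^{1,p}_0(kY;\RR^m)\Big\}.
\]
The Braides--M\"uller integrand and its radial extension are
\[
\HW(\xi):=\inf_{k\ge1}\mathcal H_kW(\xi),\qquad
\hHW(\xi):=\liminf_{t\to1^-}\HW(t\xi).
\]
We write $I_-(u)$ and $I_+(u)$ for the infima of $\liminf_{\eps\to0}I_\eps(u_\eps)$ and $\limsup_{\eps\to0}I_\eps(u_\eps)$ over all families $\{u_\eps\}\subset W^{1,p}(\Omega;\RR^m)$ converging to $u$ in $L^p(\Omega;\RR^m)$. Both are lower semicontinuous for the $L^p$ norm, by a diagonal argument (see~\cite{DM}).

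\begin{theorem}[{\cite[Theorem 2.1]{AMZ}}]\label{T}
Let $p>d$, and let \ref{C1}--\ref{C3} and \ref{H1}--\ref{H3} hold. Then for every $u\in W^{1,p}(\Omega;\RR^m)$
\[
I_-(u)=I_+(u)=I_0(u):=\int_\Omega\hHW(\nabla u(x))dx.
\]
In other words, $I_\eps$ $\Gamma$-converges to $I_0$ for the strong topology of $L^p(\Omega;\RR^m)$.
\end{theorem}

\begin{remark}
In~\cite{AMZ} the boundary of $\Omega$ is Lipschitz. We do not need this.
\end{remark}

We first prove both inequalities with a dilation factor $t<1$.

\begin{proposition}\label{P:main}
Let $t\in\,]0,1[$ and let $u\in W^{1,p}(\Omega;\RR^m)$ satisfy $\nabla u\in\GG$ a.e.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\eps_n\to0$, $u_n\to u$ in $L^p(\Omega;\RR^m)$ and $\sup_nI_{\eps_n}(u_n)<\infty$, then
\[
\int_\Omega\HW(t\nabla u)dx\le\liminf_{n\to\infty}I_{\eps_n}(tu_n).
\]
\item If $G(\nabla u)\in L^1(\Omega)$, then $\displaystyle I_+(tu)\le\int_\Omega\HW(t\nabla u)dx$.
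\end{enumerate}
\end{proposition}

The next statement lets us send $t$ to $1$, and shows that the integrals above make sense.

\begin{proposition}\label{P:HW}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item $\alpha G\le\HW$. In particular $\hHW=\infty$ outside $\overline\GG$.
\item For all $\xi\in\MM$ and $t\in[t_0,1[$,
\begin{equation}\label{E:rad}
\HW(t\xi)\le(1+\omega(t))\hHW(\xi)+\omega(t)\langle a\rangle.
\end{equation}
In particular $\hHW(\xi)=\lim_{t\to1^-}\HW(t\xi)$.
\item For each $t\in\,]0,1[$ the function $\HW(t\,\cdot)$ is Borel on $\overline\GG$, and $\hHW$ is Borel on $\MM$.
\end{enumerate}
\end{proposition}

\section{Preliminaries}\label{S:prel}

Cubes are open, with edges parallel to the axes. The cube of center $x$ and side $\rho$ is $Q_\rho(x)$, and if $Q=Q_\rho(x)$ then $sQ:=Q_{s\rho}(x)$. (The notation $kY$ still stands for $]0,k[^d$.) We write $I_\eps(v;A):=\int_AW(x/\eps,\nabla v)dx$ and, for a cube $Q$ and $v\in W^{1,p}(Q;\RR^m)$,
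\[
\M_\eps(v;Q):=\inf\big\{I_\eps(v+\varphi;Q):\varphi\in W^{1,p}_0(Q;\RR^m)\big\}.
\]
Functions in $W^{1,p}_0$ are extended by zero.

\subsection{A pointwise estimate}

\begin{lemma}\label{L:G}
There are $r,K>0$ such that
\begin{equation}\label{E:G}
W\big(x,t(\lambda\xi+(1-\lambda)\zeta+\theta)\big)\le K(1+G(\xi)+G(\zeta))
\end{equation}
for all $x\in\RR^d$, $t\in\,]0,1[$, $\lambda\in[0,1]$ and $\xi,\zeta,\theta\in\MM$ with $|\theta|\le(1-t)r$.
\end{lemma}

\begin{proof}
We may take $C\ge1$, so that \ref{C2} holds for all $\lambda\in[0,1]$. By induction on the number of points, $G$ is then bounded on the convex hull of any finite subset of $\GG$. By~\ref{C1} it is therefore bounded, say by $M_0$, on a closed ball of center $0$ and radius $r>0$. This ball contains $\frac t{1-t}\theta$, and two applications of~\ref{C2} give
\[
G\Big(t(\lambda\xi+(1-\lambda)\zeta)+(1-t)\tfrac t{1-t}\theta\Big)
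\le C\big(1+C(1+G(\xi)+G(\zeta))+M_0\big).
\]
Now use~\ref{H1}.
\end{proof}

Take $\zeta=\xi$ in~\eqref{E:G}. Every point of $\overline\GG$ is of the form $\xi+\theta$ with $\xi\in\GG$ and $|\theta|\le(1-t)r$, and we may also choose $\theta=0$. Hence, for all $t\in\,]0,1[$ and all $(x,\xi)$,
\begin{equation}\label{E:dil}
t\overline\GG\subset\GG\qquad\text{and}\qquad W(x,t\xi)\le2K(1+G(\xi)).
\end{equation}

\subsection{Comparison of local Dirichlet problems}

For $s,t\in\,]0,1[$ put $\delta(s,t):=\frac r2(1-s)(1-t)$.

\begin{lemma}\label{L:comp}
Let $Q$ be a cube of side $\rho$ and let $v,w\in W^{1,p}(Q;\RR^m)$ satisfy $\|v-w\|_{L^\infty(Q)}\le\delta(s,t)\rho$. Then for every $\eps>0$
\[
\M_\eps(tw;Q)\le\M_\eps(tv;sQ)+K\int_{Q\setminus sQ}\big(1+G(\nabla v)+G(\nabla w)\big)dy.
\]
\end{lemma}

\begin{proof}
Let $\phi(y):=\min\big\{1,\frac{2\operatorname{dist}(y,\partial Q)}{(1-s)\rho}\big\}$ and $z:=t(\phi v+(1-\phi)w)$. Then $z-tw\in W^{1,p}_0(Q;\RR^m)$ and $z=tv$ on $sQ$. Also
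\[
\nabla z=t\big(\phi\nabla v+(1-\phi)\nabla w+\theta\big),\qquad
\theta:=(v-w)\otimes\nabla\phi,\qquad|\theta|\le(1-t)r.
\]
For any $\varphi\in W^{1,p}_0(sQ;\RR^m)$ we may test with $z+\varphi$ to get
\[
\M_\eps(tw;Q)\le I_\eps(tv+\varphi;sQ)+I_\eps(z;Q\setminus sQ).
\]
Bound the last term by~\eqref{E:G} and take the infimum over $\varphi$.
\end{proof}

\subsection{Affine boundary data}

\begin{lemma}\label{L:aff}
If $\ell$ is affine with gradient $\xi\in\GG$, then $\lim_{\eps\to0}\M_\eps(\ell;Q)=|Q|\,\HW(\xi)$ for every cube $Q$.
\end{lemma}

\begin{proof}
Let $b:=\beta(1+G(\xi))$. If $P_1,\dots,P_N$ are disjoint cubes in a cube $P$, then extending competitors by $\ell$ gives
\begin{equation}\label{E:sub}
\M_\eps(\ell;P)\le\sum_i\M_\eps(\ell;P_i)+b\,\Big|P\setminus\bigcup_iP_i\Big|.
\end{equation}
Call $P=\eps(z+kY)$, with $z\in\ZZ^d$, a lattice cube of order $k$. By scaling and periodicity, such a cube satisfies $\M_\eps(\ell;P)=|P|\,\mathcal H_kW(\xi)$.

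For fixed $k$, disjoint lattice cubes of order $k$ fill $Q$ up to a set of measure $O(\eps)$. So \eqref{E:sub} gives $\limsup_{\eps\to0}\M_\eps(\ell;Q)\le|Q|\,\mathcal H_kW(\xi)$ for every $k$. Conversely, $Q$ lies in a lattice cube $P_\eps$, of some order, with $|P_\eps\setminus Q|=O(\eps)$. By~\eqref{E:sub} again,
\[
|Q|\,\HW(\xi)\le\M_\eps(\ell;P_\eps)\le\M_\eps(\ell;Q)+O(\eps).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{P:HW}}\label{S:HW}

(i) After rescaling $kY$ to $Y$, \ref{H1} and~\ref{C3} give $\alpha G\le\mathcal H_kW$ for every $k$. If $\xi\notin\overline\GG$, then $t\xi\notin\GG$ for $t$ near $1$, so $\hHW(\xi)=\infty$.

(ii) Testing with $t\varphi$ and using~\eqref{E:ru}, we get $\HW(t\xi)\le(1+\omega(t))\HW(\xi)+\omega(t)\langle a\rangle$. For $\tau\in\,]t,1[$, replace $(t,\xi)$ by $(t/\tau,\tau\xi)$. Since $\omega(t/\tau)\le\omega(t)$,
\[
\HW(t\xi)\le(1+\omega(t))\HW(\tau\xi)+\omega(t)\langle a\rangle.
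\]
The lower limit as $\tau\to1^-$ gives~\eqref{E:rad}, and hence $\limsup_{t\to1^-}\HW(t\xi)\le\hHW(\xi)$.

(iii) Let $\xi,\zeta\in\GG$ with $\sqrt d\,|\xi-\zeta|\le\delta(s,t)$. Apply Lemma~\ref{L:comp} on $Q_1(0)$ to $v(y)=\xi y$ and $w(y)=\zeta y$, and let $\eps\to0$. By Lemma~\ref{L:aff},
\[
\HW(t\zeta)\le\HW(t\xi)+K(1-s^d)(1+G(\xi)+G(\zeta)).
\]
The same holds with $\xi$ and $\zeta$ exchanged, and $s$ is arbitrary. Thus $\HW(t\,\cdot)$, which is finite on $\GG$, is uniformly continuous on each Borel set $\{G\le N\}$, and so is Borel on $\GG$. As $\sqrt t\,\overline\GG\subset\GG$, the function $\HW(t\xi)=\HW(\sqrt t\,(\sqrt t\,\xi))$ is Borel on $\overline\GG$. By (i) and (ii), $\hHW$ is Borel.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{P:main}\,(i)}\label{S:low}

Set $f_n:=W(\cdot/\eps_n,t\nabla u_n)$ and $g_n:=G(\nabla u_n)$, both extended by $0$ outside $\Omega$. By~\ref{H1}, $\Lambda:=\sup_n\int g_n\,dx<\infty$. By~\ref{H2}, $\{u_n\}$ is bounded in $W^{1,p}(\Omega;\RR^m)$, so $u_n\to u$ uniformly on every cube in $\Omega$, by~\ref{A1}. Fix $s\in\,]0,1[$ and define
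\[
F_{n,\rho}(x):=\frac1{\rho^d}\int_{Q_\rho(x)}f_n\,dy
+\frac K{\rho^d}\int_{Q_\rho(x)\setminus Q_{s\rho}(x)}g_n\,dy.
\]

\subsection*{Step 1: The estimate on one cube}
Let $x\in\Omega$ be a point where $\nabla u(x)\in\GG$ and where $u$ is differentiable in the sense of~\ref{A2}, with tangent map $u_x$. For all small $\rho$, the cube $Q:=Q_\rho(x)$ lies in $\Omega$ and $\|u-u_x\|_{L^\infty(Q)}<\delta(s,t)\rho$. For such a $\rho$ and all large $n$, the same inequality holds with $u_n$ in place of $u$. We apply Lemma~\ref{L:comp} with $v=u_n$ and $w=u_x$. Since $\M_{\eps_n}(tu_n;sQ)\le\int_Qf_n\,dy$, we get
\[
\rho^{-d}\,\M_{\eps_n}(tu_x;Q)\le F_{n,\rho}(x)+K(1-s^d)\big(1+G(\nabla u(x))\big).
\]
By Lemma~\ref{L:aff} the left-hand side tends to $\HW(t\nabla u(x))$ as $n\to\infty$. So for a.e.\ $x\in\Omega$
\begin{equation}\label{E:pt}
\Phi_s(x):=\Big(\HW(t\nabla u(x))-K(1-s^d)\big(1+G(\nabla u(x))\big)\Big)^+
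\le\liminf_{j\to\infty}\liminf_{n\to\infty}F_{n,1/j}(x).
\end{equation}

\subsection*{Step 2: Integration over the position of the cube}
By Tonelli's theorem, for every $\rho>0$,
\[
\int_{\RR^d}F_{n,\rho}\,dx=\int_\Omega f_n\,dy+K(1-s^d)\int_\Omega g_n\,dy
\le I_{\eps_n}(tu_n)+K(1-s^d)\Lambda.
\]
Integrating~\eqref{E:pt} and using Fatou's lemma twice, we obtain
\[
\int_\Omega\Phi_s\,dx\le\liminf_{n\to\infty}I_{\eps_n}(tu_n)+K(1-s^d)\Lambda.
\]
Since $G(\nabla u)$ is finite a.e., $\Phi_s$ increases a.e.\ to $\HW(t\nabla u)$ as $s\uparrow1$. Monotone convergence ends the proof.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{P:main}\,(ii)}\label{S:up}

Set $g:=1+G(\nabla u)$ and $h:=\HW(t\nabla u)$. By~\eqref{E:dil} we have $h\le2Kg$, so both functions are integrable. For a cube $Q\subset\Omega$ let $e(Q):=\limsup_{\eps\to0}\M_\eps(tu;Q)$.

\subsection*{Step 1: The estimate on one cube}
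Let $x\in\Omega$ be a Lebesgue point of $g$ and $h$ where $\nabla u(x)\in\GG$ and where $u$ is differentiable. Fix $s\in\,]0,1[$. For all small $\rho$, Lemma~\ref{L:comp} applies on $Q=Q_\rho(x)$, this time with $v=u_x$ and $w=u$. Together with Lemma~\ref{L:aff} it gives
\[
e(Q)\le|Q|\,h(x)+K\int_{Q\setminus sQ}\big(g(x)+g(y)\big)dy.
\]
Hence $\limsup_{\rho\to0}\rho^{-d}e(Q_\rho(x))\le h(x)+2K(1-s^d)g(x)$, and we may let $s\to1$. It follows that, given $\eta\in\,]0,1[$, all sufficiently small cubes $Q$ centered at $x$ satisfy
\begin{equation}\label{E:good}
e(Q)<\int_Q(h+\eta)dy.
\end{equation}

\subsection*{Step 2: Patching finitely many cubes}
Step~1 applies to a.e.\ $x\in\Omega$. By Vitali's theorem~\ref{A3} and the integrability of $g$, there are disjoint cubes $Q_1,\dots,Q_N\subset\Omega$ of side less than $\eta$ which satisfy~\eqref{E:good} and such that
\[
\int_Rg\,dy<\eta,\qquad R:=\Omega\setminus(Q_1\cup\dots\cup Q_N).
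\]
For all small $\eps$ and each $i$, \eqref{E:good} provides $\varphi_{i,\eps}\in W^{1,p}_0(Q_i;\RR^m)$ with $I_\eps(tu+\varphi_{i,\eps};Q_i)<\int_{Q_i}(h+\eta)dy$. Let $v_\eps:=tu+\sum_i\varphi_{i,\eps}$. Using~\eqref{E:dil} on $R$, we find
\begin{equation}\label{E:en}
I_\eps(v_\eps)\le\int_\Omega h\,dy+\eta\,(|\Omega|+2K).
\end{equation}
Poincar\'e's inequality on each $Q_i$, followed by~\ref{H2} and~\eqref{E:en}, gives
\begin{equation}\label{E:dist}
\|v_\eps-tu\|_{L^p(\Omega)}\le\eta\,\|\nabla v_\eps-t\nabla u\|_{L^p(\Omega)}\le M\eta
\end{equation}
with $M$ independent of $\eps$ and $\eta$. For each $\eta$, both \eqref{E:en} and~\eqref{E:dist} hold for all small $\eps$. Letting $\eta=\eta(\eps)$ tend to $0$ slowly enough, we get $I_+(tu)\le\int_\Omega h\,dy$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{T}}\label{S:thm}

As $I_-\le I_+$, it is enough to show that $I_0\le I_-$ and $I_+\le I_0$. Below, $t\in[\sqrt{t_0},1[$.

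\subsection*{The lower bound}
Let $u_\eps\to u$ in $L^p(\Omega;\RR^m)$ with $L:=\liminf_{\eps\to0}I_\eps(u_\eps)<\infty$. Choose $\eps_n\to0$ such that, with $u_n:=u_{\eps_n}$, the numbers $I_{\eps_n}(u_n)$ are finite and tend to $L$. Then $\nabla u_n\in\GG$ a.e., and $\nabla u_n\rightharpoonup\nabla u$ in $L^p$ by~\ref{H2}. The $L^p$ fields with values in $\overline\GG$ form a closed convex set, which is thus weakly closed. So $\nabla u\in\overline\GG$ a.e.

By~\eqref{E:dil} and~\ref{H1}, we have $t\nabla u\in\GG$ a.e.\ and $\sup_nI_{\eps_n}(tu_n)<\infty$. Proposition~\ref{P:main}\,(i) for the sequence $tu_n\to tu$, followed by~\eqref{E:ru}, gives
\[
\int_\Omega\HW(t^2\nabla u)dx\le\liminf_{n\to\infty}I_{\eps_n}(t^2u_n)
\le(1+\omega(t^2))L+\omega(t^2)A.
\]
Here $A:=\sup_n\int_\Omega a(x/\eps_n)dx$ is finite because $a$ is periodic and locally integrable. Letting $t\to1$, we get $I_0(u)\le L$ from Fatou's lemma.

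\subsection*{The upper bound}
Suppose that $I_0(u)<\infty$. By Proposition~\ref{P:HW},
\[
\alpha G(t\nabla u)\le\HW(t\nabla u)\le(1+\omega(t))\hHW(\nabla u)+\omega(t)\langle a\rangle,
\]
so $G(t\nabla u)\in L^1(\Omega)$. Proposition~\ref{P:main}\,(ii) for the function $tu$, followed by~\eqref{E:rad}, gives
\[
I_+(t^2u)\le\int_\Omega\HW(t^2\nabla u)dx
\le(1+\omega(t^2))I_0(u)+\omega(t^2)\langle a\rangle|\Omega|.
\]
Letting $t\to1$, we get $I_+(u)\le I_0(u)$ from the lower semicontinuity of $I_+$.\hfill$\blacksquare$

\section*{Appendix}

We have used the following classical results, in which $p>d$ and Sobolev functions are identified with their continuous representatives. See~\cite[Chaps.~4 and~6]{EG} for \ref{A1} and~\ref{A2}, and~\cite[Chap.~IV]{Saks} for~\ref{A3}.
\begin{enumerate}[label={\rm(A$_{\arabic*}$)}]
\item\label{A1} \emph{Compact embedding.} For a cube $Q$, the space $W^{1,p}(Q;\RR^m)$ embeds compactly in $C(\overline Q;\RR^m)$.
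\item\label{A2} \emph{Differentiability.} Let $u\in W^{1,p}(\Omega;\RR^m)$ and $u_x(y):=u(x)+\nabla u(x)(y-x)$. For a.e.\ $x\in\Omega$, we have $\|u-u_x\|_{L^\infty(Q_\rho(x))}=o(\rho)$ as $\rho\to0$.
\item\label{A3} \emph{Theorems of Lebesgue and Vitali.} If $f\in L^1(\Omega)$, then a.e.\ $x\in\Omega$ is a Lebesgue point of $f$, that is, $\fint_{Q_\rho(x)}|f-f(x)|\,dy\to0$ as $\rho\to0$. If a family of closed cubes in $\Omega$ contains arbitrarily small cubes centered at a.e.\ point of $\Omega$, then some countable disjoint subfamily covers $\Omega$ up to a null set.
\end{enumerate}

\end{document}
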